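\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\tG}{\widetilde{\mathcal G}}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}
\newcommand{\Id}{\mathrm{Id}}

\title{The imaginary part of the scattering Green function:\\ a short proof of uniqueness by a rank argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agaltsov, Hohage and Novikov proved that the imaginary part of the outgoing Green function, given on the boundary of a domain at one frequency, determines a bounded real potential near any reference potential that satisfies two spectral conditions. We give a shorter proof, which also shows that neither the reference potential nor the conditions are needed. If the imaginary parts agree, the two boundary Green operators differ by an operator of finite rank. For distinct potentials this difference has infinite rank. The proof applies in every dimension $d\ge2$. It also gives global uniqueness for the density and compressibility in the acoustic equation from two frequencies.
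\end{abstract}

\section{Introduction}

An active scattering experiment with point sources and receivers on a surface measures the Green function of the medium on that surface. In passive imaging one only records waves excited by ambient noise. Under an equipartition hypothesis, their correlations give the imaginary part of the Green function; see \cite{GP}. One then asks whether this half of the data still identifies the medium. The basic model, to which the acoustic problems of helioseismology and ocean tomography are reduced in \cite{AHN}, is
\begin{equation}\label{in.eq}
 L_v\psi:=(-\Delta+v-k^2)\psi=0\quad\text{in }\R^d,\qquad d\ge2,\quad k>0,
\end{equation}
with a real potential $v$ that vanishes outside a bounded domain $\Omega$. The data are the values of $\Im G_v^+$ on $\partial\Omega\times\partial\Omega$ at one $k$, where $G_v^+$ is the outgoing Green function.

Agaltsov, Hohage and Novikov \cite{AHN} proved local uniqueness for this problem (Theorem~\ref{thm.local} below). They found a quadratic identity which determines $\Re G_v^+$ from $\Im G_v^+$ up to the signs of finitely many eigenvalues. They fixed these signs near a reference potential by means of inertia theorems and perturbation of spectral projections, and then applied the known uniqueness theorem for the full Green function. The later global results known to us use other data: two concentric spheres for radial potentials \cite{AHN2}, two surfaces \cite{MH}, or planes and certain other surfaces \cite{Nov25}.

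Our observation is that the signs need not be fixed. Finitely many wrong signs change the boundary Green operator $\G_v$ by an operator of finite rank, and a change of the potential cannot do that. The scheme of the proof is
\[
 \Im G^+_{v_1}=\Im G^+_{v_2}\text{ on }\partial\Omega\times\partial\Omega
 \quad\Longrightarrow\quad \operatorname{rank}(\G_{v_1}-\G_{v_2})<\infty
 \quad\Longrightarrow\quad v_1=v_2 .
\]
The first implication follows from Green's formula and a G\aa rding inequality. The second follows by inserting complex geometrical optics solutions into a matrix. No inertia theorem, spectral perturbation theory, low-frequency expansion or Dirichlet-to-Neumann map is needed. We quote the well-posedness of direct scattering, the existence of complex geometrical optics solutions for $d\ge3$, and textbook analysis. The proof uses no result of \cite{AHN} and no uniqueness theorem for an inverse problem.

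Several of the ideas have earlier sources. The quadratic identity and the finiteness of the set of undetermined signs are due to \cite{AHN}. We derive the identity by the classical argument for unitarity of the scattering matrix \cite{CK}. For $d\ge3$, the second implication is essentially the infinite-rank theorem for Dirichlet-to-Neumann maps of Alberti, Sanna and Santacesaria \cite[Theorem~D]{ASS}, who trace the case $d=3$ to earlier work on ``property C'' with constraints. We include a short proof of the same kind. Related results are Ramm's theorem on incomplete sets of phase shifts \cite{Ramm} and Luecking's theorem on finite rank Toeplitz operators \cite{Lue}. The plane is not covered in \cite{ASS}. There we use Bukhgeim's solutions \cite{Buk}, with a phase that has several critical points, as in \cite{GT,IUY}, and we average over a parameter of the phase, as in \cite{HT,BTW,CW}. To our knowledge, the planar infinite-rank statement and the global Theorem~\ref{thm.global} are new.

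Section~\ref{sec.main} states the results, and Section~\ref{sec.map} contains two lemmas on $\G_v$. The two implications are proved in Sections~\ref{sec.rel} and~\ref{sec.uni}. Section~\ref{sec.disc}, which is not needed for the main proof, discusses the assumptions of the local theorem. It shows that for that theorem alone, Section~\ref{sec.uni} can be replaced by a brief compactness argument.

\section{Main results}\label{sec.main}

We fix $k>0$ and $d\ge2$, and assume that
\begin{gather}
 \Omega\subset\R^d\text{ is a bounded Lipschitz domain and $\R^d\setminus\overline\Omega$ is connected},\label{in.dom}\\
 v\in L^\infty(\R^d,\R),\qquad v=0\text{ outside }\Omega.\label{in.v}
\end{gather}
Connectedness of the exterior is implicit in \cite{AHN}. It is no restriction in the uniqueness statements, since filling the holes of $\Omega$ only discards part of the data. We make no assumption on Dirichlet eigenvalues.

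A function $u$ is \emph{outgoing} if $\partial_ru-iku=o(r^{(1-d)/2})$ uniformly as $r=|x|\to\infty$. The Green function $G^+_v(\cdot,y)$ is the outgoing solution of $L_vu=\delta_y$.

\paragraph{Notation.} We write $H^{\pm1/2}$ for $H^{\pm1/2}(\partial\Omega)$ and $\|\cdot\|_p$ for $L^p$ norms. The bracket $\langle\cdot,\cdot\rangle$ denotes $L^2$ scalar products, linear in the first argument, and their extension to the duality of $H^{1/2}$ and $H^{-1/2}$. Adjoints refer to this bracket.

\subsection{Relations between $\Re\G_v$ and $\Im\G_v$}

Let $\G_v\colon H^{-1/2}\to H^{1/2}$ be the operator with kernel $G_v^+$ on $\partial\Omega\times\partial\Omega$. This kernel is symmetric, so
\[
 A_v:=\tfrac12(\G_v+\G_v^*),\qquad B_v:=\tfrac1{2i}(\G_v-\G_v^*)
\]
have the kernels $\Re G_v^+$ and $\Im G_v^+$. For $f\in H^{1/2}$, let $u$ be the outgoing solution of $(\Delta+k^2)u=0$ in $\R^d\setminus\overline\Omega$ with trace $f$. Its far field pattern is defined by $u(r\theta)=r^{(1-d)/2}e^{ikr}(u_\infty(\theta)+O(1/r))$. Following \cite{AHN}, we put $Tf:=\sqrt k\,u_\infty$ and define operators on $L^2(S^{d-1})$ by
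\[
 \tG_v:=T\G_vT^*,\qquad \tA_v:=TA_vT^*,\qquad \tB_v:=TB_vT^*.
\]

\begin{theorem}\label{thm.rel}
Assume \eqref{in.dom}, and let $v,v_1,v_2$ satisfy \eqref{in.v}.
\begin{enumerate}
\item[I.] The compact self-adjoint operators $\tA_v$ and $\tB_v$ commute, and $\tA_v^2=\tB_v-\tB_v^2$.
\item[II.] If $B_{v_1}=B_{v_2}$, then $\G_{v_1}-\G_{v_2}$ has finite rank.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm.rel} is proved in Section~\ref{sec.rel}. Part I is the identity of \cite{AHN}, where it is obtained when $k^2$ is not a Dirichlet eigenvalue of $-\Delta+v$ in $\Omega$.

\subsection{Identifiability of $v$}

The main uniqueness theorem of \cite{AHN}, stated there for $\partial\Omega\in C^{2,1}$, is the following.

\begin{theorem}[{\cite[Theorem~2.7]{AHN}}]\label{thm.local}
Assume \eqref{in.dom}. Let $v_0$ satisfy \eqref{in.v} and the conditions
\begin{enumerate}
\item[(a)] $A_{v_0}$ is injective on $H^{-1/2}$;
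\item[(b)] eigenvalues of $\tG_{v_0}$ with equal imaginary parts have equal real parts.
\end{enumerate}
Then there is $\delta>0$ with the following property. If $v_1,v_2$ satisfy \eqref{in.v}, $\|v_j-v_0\|_\infty\le\delta$ for $j=1,2$, and $\Im G^+_{v_1}=\Im G^+_{v_2}$ on $\partial\Omega\times\partial\Omega$, then $v_1=v_2$.
\end{theorem}

We prove a statement that contains it, with any $\delta$.

\begin{theorem}\label{thm.global}
Assume \eqref{in.dom}, and let $v_1,v_2$ satisfy \eqref{in.v}. If $\Im G^+_{v_1}=\Im G^+_{v_2}$ on $\partial\Omega\times\partial\Omega$ for one $k>0$, then $v_1=v_2$.
\end{theorem}

Theorem~\ref{thm.global} is proved in Section~\ref{sec.uni}.

\subsection{Identifiability of $\rho$ and $\kappa$}

Let $\rho\in W^{2,\infty}(\R^d)$ be positive and $\kappa\in L^\infty(\R^d)$ be real, and let them equal given constants $\rho_c,\kappa_c>0$ outside $\Omega$. For $\omega>0$, let $P_{\rho,\kappa}(\cdot,y,\omega)$ be the solution of
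\[
 \nabla\cdot(\rho^{-1}\nabla p)+\omega^2\kappa p=-\delta_y
\]
that is outgoing with $k=\omega\sqrt{\rho_c\kappa_c}$. The next statement contains the three acoustic theorems of \cite{AHN}, without their smallness and spectral assumptions. The reduction in its proof is the one used there.

\begin{corollary}\label{cor.ac}
Let $(\rho_1,\kappa_1)$ and $(\rho_2,\kappa_2)$ be two such pairs. Suppose that $\Im P_{\rho_1,\kappa_1}=\Im P_{\rho_2,\kappa_2}$ on $\partial\Omega\times\partial\Omega$ at two distinct frequencies. Then $\rho_1=\rho_2$ and $\kappa_1=\kappa_2$. If $\rho_1=\rho_2$ is known, one frequency suffices.
\end{corollary}

\begin{proof}
Put $\sigma_j=\rho_j^{-1/2}$ and $v_j=\Delta\sigma_j/\sigma_j+\omega^2(\rho_c\kappa_c-\rho_j\kappa_j)$. The substitution $\psi=\sigma_jp$ gives $P_{\rho_j,\kappa_j}=\rho_cG^+_{v_j}$ on $\partial\Omega\times\partial\Omega$. By Theorem~\ref{thm.global}, $v_1=v_2$ at each given frequency, which proves the last assertion. Two frequencies give $\rho_1\kappa_1=\rho_2\kappa_2$ and $\Delta\sigma_1/\sigma_1=\Delta\sigma_2/\sigma_2$. Then $h=\sigma_1/\sigma_2-1$ has compact support and solves $\nabla\cdot(\sigma_2^2\nabla h)=0$. Testing with $h$ gives $h=0$.
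\end{proof}

\section{Properties of the boundary Green operator}\label{sec.map}

Let $\gamma$ be the trace on $\partial\Omega$, so that $\gamma^*\varphi=\varphi\,ds$. We use two standard facts on the direct problem; see \cite{Agmon}, \cite[Chapters~2, 3, 8]{CK} and \cite[Chapter~9]{McL}.
\begin{enumerate}
\item[(D1)] For compactly supported $f\in H^{-1}(\R^d)$, the equation $L_vu=f$ has a unique outgoing solution $u=R_vf\in H^1_{\rm loc}(\R^d)$. It depends continuously on $f$ supported in a fixed ball. The operator $R_v$ has the symmetric kernel $G_v^+$, and $\G_v=\gamma R_v\gamma^*$.
\item[(D2)] The exterior Dirichlet problem that defines $T$ has a unique outgoing solution, of class $H^1$ on bounded sets. The operator $T\colon H^{1/2}\to L^2(S^{d-1})$ is compact, and it is injective by Rellich's lemma. Hence $T^*$ has dense range in $H^{-1/2}$.
\end{enumerate}

\begin{lemma}\label{lem.gar}
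There are $c>0$ and a compact operator $K_v\colon H^{-1/2}\to H^{1/2}$ such that
\begin{equation}\label{eq.gar}
 \langle A_v\varphi,\varphi\rangle\ge c\|\varphi\|_{H^{-1/2}}^2-|\langle K_v\varphi,\varphi\rangle|,\qquad\varphi\in H^{-1/2}.
\end{equation}
In particular, $\langle A_v\varphi,\varphi\rangle\ge0$ on a subspace of finite codimension.
\end{lemma}

\begin{proof}
Let $u=R_v\gamma^*\varphi$, and let $\chi\in C_c^\infty(\R^d)$ equal $1$ near $\overline\Omega$. Then
\[
 (1-\Delta)(\chi u)=\gamma^*\varphi+h,\qquad h=(1+k^2-v)\chi u-2\nabla\chi\cdot\nabla u-u\Delta\chi,
\]
and $\varphi\mapsto h$ is bounded into $L^2(\R^d)$. Thus $\G_v=\gamma(1-\Delta)^{-1}\gamma^*+K_v$, where $K_v\varphi=\gamma(1-\Delta)^{-1}h$. The operator $K_v$ is compact because $H^2(\Omega)$ embeds compactly in $H^1(\Omega)$. The first summand has the quadratic form $\|\gamma^*\varphi\|^2_{H^{-1}}$. This is at least $c\|\varphi\|^2_{H^{-1/2}}$, because $\gamma$ maps $H^1(\R^d)$ onto $H^{1/2}$. Finally, a compact operator has norm less than $c$ on some subspace of finite codimension.
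\end{proof}

The second lemma is a form of Alessandrini's identity \cite{Ale}.

\begin{lemma}\label{lem.ale}
Every solution $u\in H^1(\Omega)$ of $L_vu=0$ in $\Omega$ is the restriction of $R_v\gamma^*\varphi$ for some $\varphi\in H^{-1/2}$. If $u=R_{v_1}\gamma^*\varphi$ and $\tilde u=R_{v_2}\gamma^*\psi$, then
\begin{equation}\label{eq.ale}
 \int_\Omega(v_1-v_2)\,u\tilde u\,dx=\langle(\G_{v_2}-\G_{v_1})\varphi,\overline\psi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Extend $u$ by the exterior outgoing solution with the same trace. The extension solves $L_vu=\gamma^*\varphi$, where $\varphi$ is the jump of its normal derivative, so it equals $R_v\gamma^*\varphi$. For $u=R_{v_1}\gamma^*\varphi$, uniqueness in (D1) gives
\begin{equation}\label{eq.res}
 R_{v_2}\gamma^*\varphi-u=R_{v_2}\bigl((v_1-v_2)u\bigr).
\end{equation}
Pair the trace of this identity with $\overline\psi$ and use the symmetry of $R_{v_2}$.
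\end{proof}

\section{Derivation of the relations between $\Re\G_v$ and $\Im\G_v$}\label{sec.rel}

\begin{proof}[Proof of Theorem~\ref{thm.rel}]
\emph{Part I.} Let $u=R_v\gamma^*\varphi$. Green's formula in a large ball gives
\[
 \langle\varphi,\G_v\varphi\rangle=\int_{|x|<r}\bigl(|\nabla u|^2+(v-k^2)|u|^2\bigr)dx-\int_{|x|=r}\overline u\,\partial_ru\,ds .
\]
The volume integral is real, and the surface integral tends to $ik\|u_\infty\|_2^2$ as $r\to\infty$. Hence
\begin{equation}\label{eq.flux}
 \Im\langle\G_v\varphi,\varphi\rangle=\|T\G_v\varphi\|_2^2 .
\end{equation}
For $\varphi=T^*g$ this reads $\Im\langle\tG_vg,g\rangle=\|\tG_vg\|_2^2$, which says that
\[
 S:=\Id+2i\tG_v=(\Id-2\tB_v)+2i\tA_v
\]
is an isometry. Since $\tG_v$ is compact, $S$ is unitary by the Fredholm alternative. The real and imaginary parts of a unitary operator commute, and their squares add up to $\Id$. This is Part~I.

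\emph{Part II.} By Lemma~\ref{lem.gar}, $\langle\tA_vg,g\rangle=\langle A_vT^*g,T^*g\rangle\ge0$ on a subspace of finite codimension. So $\tA_v$ has finitely many negative eigenvalues, counted with multiplicity. It therefore differs by an operator of finite rank from
\[
 |\tA_v|=(\tB_v-\tB_v^2)^{1/2}.
\]
If $B_{v_1}=B_{v_2}$, then $|\tA_{v_1}|=|\tA_{v_2}|$, so $T(\G_{v_1}-\G_{v_2})T^*=\tA_{v_1}-\tA_{v_2}$ has finite rank. Since $T$ is injective and $T^*$ has dense range, $\G_{v_1}-\G_{v_2}$ has finite rank too.
\end{proof}

\begin{remark}
Put $Q=-T^*T$. By \eqref{eq.flux}, $Q=\Im(\G_v^{-1})$ whenever $\G_v$ is invertible. Cancelling $T$ and $T^*$ in Part~I gives the other identities of \cite{AHN}, namely $A_vQA_v+B_vQB_v=-B_v$ and $A_vQB_v=B_vQA_v$.
\end{remark}

\section{Derivation of the uniqueness results}\label{sec.uni}

\begin{proposition}\label{prp.rank}
Suppose that $w:=v_1-v_2\ne0$, and let $n\ge1$. There are solutions $u_m,\tilde u_l\in H^1(\Omega)$ of $L_{v_1}u_m=0$ and $L_{v_2}\tilde u_l=0$ in $\Omega$ such that the matrix
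\[
 M_{ml}=\int_\Omega w\,u_m\tilde u_l\,dx,\qquad 0\le m,l<n,
\]
is invertible.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm.global} and~\ref{thm.local}]
The data give $B_{v_1}=B_{v_2}$, so $\G_{v_1}-\G_{v_2}$ has finite rank by Theorem~\ref{thm.rel}. If $v_1\ne v_2$, then Proposition~\ref{prp.rank} and Lemma~\ref{lem.ale} show that this rank is at least $n$ for every $n$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prp.rank} for $d\ge3$}

We use the solutions of Sylvester and Uhlmann \cite{SU} (see also \cite{Hah}). For $\zeta\in\C^d$ with $\zeta\cdot\zeta=0$ and $|\zeta|$ large, the equation $L_vu=0$ has a solution $e^{i\zeta\cdot x}(1+r_\zeta)\in H^1(\Omega)$ with $\|r_\zeta\|_{L^2(\Omega)}=O(1/|\zeta|)$.

Put $\hat w(\xi)=\int we^{i\xi\cdot x}dx$, and choose $\xi\ne0$ with $\hat w(\xi)\ne0$. By the Riemann--Lebesgue lemma, the matrix
\[
 N_{ml}=\hat w\bigl((1+(m-l)t)\xi\bigr),\qquad0\le m,l<n,
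\]
tends to $\hat w(\xi)\Id$ as $t\to+\infty$. Fix $t$ such that $N$ is invertible. Take orthonormal vectors $\theta_1,\theta_2\perp\xi$, and for real $s$ and large $\tau$ put
\[
 \zeta^\pm(s)=s\xi\pm\Bigl(\sqrt{\tau^2-s^2|\xi|^2}\;\theta_1+i\tau\theta_2\Bigr).
\]
Then $\zeta^\pm(s)\cdot\zeta^\pm(s)=0$. The sum $\zeta^+(s)+\zeta^-(s')$ is real and tends to $(s+s')\xi$ as $\tau\to\infty$. Let $u_m$ be the solution for $v_1$ and $\zeta^+(1+mt)$, and let $\tilde u_l$ be the solution for $v_2$ and $\zeta^-(-lt)$. Then $M\to N$ as $\tau\to\infty$, so $M$ is invertible for large $\tau$.\qed

\subsection{Proof of Proposition~\ref{prp.rank} for $d=2$}

Identify $\R^2$ with $\C$; all integrals are with respect to area. With $q_j=(v_j-k^2)/4$, the equation $L_{v_j}u=0$ reads $\partial\bar\partial u=q_ju$. The Cauchy transforms
\[
 Cf(z)=\frac1\pi\int_\Omega\frac{f(y)}{z-y}\,dy,\qquad \overline Cf(z)=\frac1\pi\int_\Omega\frac{f(y)}{\bar z-\bar y}\,dy
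\]
satisfy $\bar\partial Cf=\partial\overline Cf=f$ and are bounded from $L^2(\Omega)$ to $H^1(\Omega)$ \cite[Chapter~4]{AIM}. In particular, they are compact on $L^2(\Omega)$. For $t\in\C$ and $\tau>0$ put
\[
 \Phi(z)=\frac{z^{n+1}}{n+1}-tz,\qquad E=e^{i\tau(\Phi+\overline\Phi)},\qquad\text{so that }|E|=1 .
\]
For $t\ne0$, the critical points of $\Phi+\overline\Phi$ are the $n$ roots of $z^n=t$. At each of them the Hessian has the eigenvalues $\pm2n|z|^{n-1}$. The stationary phase formula \cite[Theorem~7.7.5]{Hor} therefore gives, for $f\in C_c^\infty(\Omega)$ and $t\neq0$,
\begin{equation}\label{eq.sp}
 \frac\tau\pi\int_\Omega Ef=\sum_{z^n=t}\frac{E(z)f(z)}{n|z|^{n-1}}+o(1),\qquad\tau\to\infty .
\end{equation}
By density, $\int_\Omega Ef\to0$ for every $f\in L^1(\Omega)$ and $t\ne0$. Averaging in $t$ extends \eqref{eq.sp} to bounded functions.

\begin{lemma}\label{lem.av}
Let finitely many functions $f\in L^\infty(\Omega)$ be given, extended by zero. There is a sequence $\tau\to\infty$ along which, for almost every $t\in\C$, each of them satisfies \eqref{eq.sp} and
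\begin{equation}\label{eq.small}
 \|C(Ef)\|_{L^2(\Omega)}+\|\overline C(Ef)\|_{L^2(\Omega)}=o(\tau^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove both limits in measure on bounded sets of $t$, and then to pass to a subsequence. The function $t\mapsto\int Ef$ is the Fourier transform of $fE|_{t=0}$, evaluated at $2\tau\bar t$. The Plancherel and Hausdorff--Young inequalities give
\begin{equation}\label{eq.hy}
 \Bigl\|\int_\Omega Ef\Bigr\|_{L^2(dt)}\le\frac\pi\tau\|f\|_2,\qquad
 \Bigl\|\int_\Omega Ef\Bigr\|_{L^3(dt)}\le\Bigl(\frac\pi\tau\Bigr)^{2/3}\|f\|_{3/2}.
\end{equation}
Apply the second bound to $y\mapsto f(y)/(z-y)$, which is bounded in $L^{3/2}(\Omega)$ uniformly in $z$. Integration over $z\in\Omega$ yields $\int_\C\|C(Ef)\|_{L^3(\Omega)}^3\,dt=O(\tau^{-2})$. Hence $\tau^{1/2}\|C(Ef)\|_{L^2(\Omega)}\to0$ in $L^3(dt)$. The same argument applies to $\overline C$.

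By \eqref{eq.hy}, the left side of \eqref{eq.sp} has $L^2(dt)$ norm at most $\|f\|_2$. By the Cauchy--Schwarz inequality and the substitution $t=z^n$, the sum on the right has $L^2(dt)$ norm at most $\sqrt n\,\|f\|_2$. These bounds are uniform in $\tau$. So convergence in measure in \eqref{eq.sp} extends from $C_c^\infty(\Omega)$ to all of $L^2(\Omega)$.
\end{proof}

\emph{Step 1. Choice of $t$.} After a translation, $0$ is a density point of $\{w\ne0\}$. In a small disc centred at $0$, the set $\{w=0\}$ occupies less than $1/n$ of the area. Its $n$ rotations by multiples of $2\pi/n$ thus miss a set of positive measure. Consequently, for $t$ in a set of positive measure, $w$ is nonzero at all roots $z_1,\dots,z_n$ of $z^n=t$. Apply Lemma~\ref{lem.av} to the functions $q_1z^m$, $q_2\bar z^l$ and $wz^m\bar z^l$, $0\le m,l<n$. Fix $t\ne0$ in the above set for which the conclusion of the lemma holds, and let $\tau\to\infty$ along its sequence.

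\emph{Step 2. The solutions.} Multiplication by $Eq_j$ is uniformly bounded on $L^2(\Omega)$ and tends to zero in the weak operator topology. Since $C$ and $\overline C$ are compact, the operators $\overline CEq_1C$ and $CEq_2\overline C$ tend to zero in norm. For large $\tau$, the Neumann series therefore solves the equations
\[
 g_m=\overline C\Bigl(Eq_1\bigl(z^m+C(\overline Eg_m)\bigr)\Bigr),\qquad
 h_l=C\Bigl(Eq_2\bigl(\bar z^l+\overline C(\overline Eh_l)\bigr)\Bigr)
\]
in $L^2(\Omega)$, and $\|g_m\|_2+\|h_l\|_2=o(\tau^{-1/2})$ by \eqref{eq.small}. Define functions in $H^1(\Omega)$ by
\[
 u_m=e^{i\tau\Phi}\bigl(z^m+C(\overline Eg_m)\bigr),\qquad
 \tilde u_l=e^{i\tau\overline\Phi}\bigl(\bar z^l+\overline C(\overline Eh_l)\bigr).
\]
Then $\bar\partial u_m=e^{-i\tau\overline\Phi}g_m$, so $\partial\bar\partial u_m=e^{-i\tau\overline\Phi}\partial g_m=q_1u_m$. Likewise $\partial\bar\partial\tilde u_l=q_2\tilde u_l$.

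\emph{Step 3. The matrix.} The kernels of $C$ and $\overline C$ are antisymmetric, so
\[
 M_{ml}=\int_\Omega Ewz^m\bar z^l-\int_\Omega\overline Eg_m\,C(Ew\bar z^l)-\int_\Omega\overline Eh_l\,\overline C(Ewz^m)+\int_\Omega Ew\,C(\overline Eg_m)\,\overline C(\overline Eh_l).
\]
Each of the last three integrands contains two factors of $L^2$ norm $o(\tau^{-1/2})$. These integrals are therefore $o(1/\tau)$. Applying \eqref{eq.sp} to the first integral, we obtain
\[
 \frac\tau\pi M=V\operatorname{diag}\Bigl(\frac{E(z_j)w(z_j)}{n|z_j|^{n-1}}\Bigr)V^*+o(1),\qquad V_{mj}=z_j^m .
\]
The Vandermonde matrix $V$ is invertible and independent of $\tau$. The diagonal entries have nonzero moduli independent of $\tau$. Hence $M$ is invertible for large $\tau$.\qed

\section{Discussion of the assumptions of Theorem~\ref{thm.local}}\label{sec.disc}

Conditions (a) and (b) are superfluous by Theorem~\ref{thm.global}, but they permit a shortcut. Suppose that one wants only Theorem~\ref{thm.local} and quotes, as in \cite{AHN}, the classical theorem that $\G_{v_1}=\G_{v_2}$ implies $v_1=v_2$. (See \cite{Nov88,SU} for $d\ge3$ and \cite{Buk,BIY} for $d=2$; by Lemma~\ref{lem.ale}, it is also the case $n=1$ of Proposition~\ref{prp.rank}.) Then the following argument replaces all of Section~\ref{sec.uni}.

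\begin{proof}[Second proof of Theorem~\ref{thm.local}]
Otherwise there is a sequence of pairs $v_1\ne v_2$, both tending to $v_0$ in $L^\infty$, with $B_{v_1}=B_{v_2}$. We omit the index of the sequence. By \eqref{eq.res} and a Neumann series, $\G_{v_j}\to\G_{v_0}$ in norm.

By the classical theorem and (D2), $\tA_{v_1}\ne\tA_{v_2}$. By Theorem~\ref{thm.rel}, Part~I, both operators preserve the eigenspaces of $\tB_{v_1}=\tB_{v_2}$. So they differ on one of these, with eigenvalue $b\in(0,1)$ say, where both have the square $a^2\Id$ with $a=\sqrt{b-b^2}>0$. After renumbering, $-a$ is an eigenvalue of $\tA_{v_1}$ and $a$ is an eigenvalue of $\tA_{v_2}$ on this eigenspace. Along a subsequence, $\pm a+ib$ converge to points $\pm a_0+ib_0$ of the spectrum of the compact operator $\tG_{v_0}$. Condition (b) forces $a_0=0$.

Choose $g$ with $\tA_{v_1}g=-ag$, normalized so that $\varphi=T^*g$ has norm $1$ in $H^{-1/2}$. Then
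\[
 T^*TA_{v_1}\varphi=-a\varphi\to0,\qquad\langle A_{v_1}\varphi,\varphi\rangle=-a\|g\|_2^2<0 .
\]
Every weak limit point of $\varphi$ lies in the kernel of $T^*TA_{v_0}$, which is trivial by (a) and (D2). Thus $\varphi\rightharpoonup0$ and $K_{v_0}\varphi\to0$. Now \eqref{eq.gar} for $v_0$ gives $\liminf\langle A_{v_1}\varphi,\varphi\rangle\ge c>0$, a contradiction.
\end{proof}

\section{Conclusions}

At one frequency, the imaginary part of the Green function on $\partial\Omega$ determines the boundary Green operator up to finite rank, and this already determines a bounded real potential. This proves the local theorems of \cite{AHN} and removes their smallness and spectral assumptions. The argument is qualitative and gives no stability estimate. Like that of \cite{AHN}, it needs data on the whole boundary and a medium without absorption, since \eqref{eq.flux} uses that $v$ is real.

\end{document}
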